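\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lp}[1]{\ensuremath{\mathtt{lp}(#1)}}
\newcommand{\rp}[1]{\ensuremath{\mathtt{rp}(#1)}}
\newcommand{\lbfs}{\textnormal{\textsc{lbfs}}}

\title{Recognizing Interval Graphs by Graph Searches:\\ An Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Li and Wu [Discrete Mathematics \& Theoretical Computer Science 2014] showed that four sweeps of lexicographic breadth-first search recognize interval graphs.  Cao [SOSA 2021] shortened the analysis, and Cao, Li, and Wu [arXiv 2026] saved one sweep.  All three papers draw on the earlier structure theory of this search.  We give a short correctness proof of the four-sweep algorithm that starts from the definitions and assumes none of that theory.  A single operation on interval representations shows that every prefix of the last sweep extends to an interval ordering.  A few more lines give the correctness of the three-sweep algorithm.
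\end{abstract}

\section{Introduction}\label{sec:intro}

A hotel register records when each guest arrived and left.  Join two guests whenever their stays overlapped, and the result is an \emph{interval graph}: the intersection graph of a finite family of intervals of the real line.  Now suppose that the register is lost and only the graph remains.  The recognition problem is to write a register that fits the graph, or to report that none does.

The first linear-time solution, by Booth and Lueker~\cite{booth-76}, searches for a \emph{clique path}, a listing of the maximal cliques in which those containing any given vertex are consecutive.  Simon~\cite{simon-91} proposed to order the vertices instead, by repeating the lexicographic breadth-first search (\lbfs) of Rose, Tarjan, and Lueker~\cite{rose-76}.  The target is an \emph{interval ordering}, which in our example is a possible order of arrival.  Simon's variant $\lbfs^{+}$ resolves each tie in favor of the vertex that came last in the previous sweep.  No fixed number of these sweeps is enough, but with another variant Corneil, Olariu, and Stewart~\cite{corneil-09} succeeded in six sweeps.  Li and Wu~\cite{li-14} then introduced the variant $\lbfs^{\uparrow}$ and needed only four.  Their result, in the formulation of Cao~\cite{cao-21}, is the subject of this paper.  The procedures are defined in Sections~\ref{sec:pre} and~\ref{sec:main}.

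\begin{theorem}[\cite{li-14, cao-21}]\label{thm:main}
  Let $\tau$ be any \lbfs{} ordering of a graph $G$, and let
  \[
    \tau^{+} = \lbfs^{+}(G, \tau), \qquad
    \pi = \lbfs^{\uparrow}(G, \tau^{+}), \qquad
    \pi^{+} = \lbfs^{+}(G, \pi).
  \]
  Then $G$ is an interval graph if and only if $\pi^{+}$ is an interval ordering of $G$.  The four sweeps and the final test take linear time.
\end{theorem}

Cao's proof has two halves: the ordering $\pi$ is \emph{well-anchored}, and $\lbfs^{+}$ turns any well-anchored ordering into an interval ordering.  It imports the perfect elimination theorem~\cite{rose-76}, the end vertex theorem~\cite{simon-91}, and the flipping lemma and the \lbfs{} theorem of~\cite{corneil-09}.  The second half then takes three auxiliary lemmas, a study of certain maximal modules, and a comparison of two clique paths.  In the recent journal version, Cao, Li, and Wu~\cite{cao-26} merge the two middle sweeps into one and make the algorithm certifying.  They too quote the perfect elimination, end vertex, and \lbfs{} theorems, and they treat the last sweep through a criterion on clique paths.\footnote{Our account of~\cite{cao-26} is based on its introduction and preliminaries.  We have not compared its later proofs with ours, and individual steps may overlap.}

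We keep the two halves, and prove the second in the way one proves a greedy algorithm correct.  Take an interval ordering that agrees with $\pi^{+}$ for as long as possible.  The vertices tied at the first disagreement form a block of this ordering, and we rearrange the block so that the choice of $\pi^{+}$ comes first.  The end vertex theorem almost does this, but it may detach the block from what follows.  We therefore prove it with an extra clause that protects the far end of the block (Lemma~\ref{lem:end}(ii)).  This clause and the exchange argument (Lemma~\ref{lem:exchange}) are our contribution.

The proof uses no maximal cliques, clique paths, or prime graphs.  Of the four imported results, three are proved in Section~\ref{sec:end}, in about a page altogether.  The fourth, the flipping lemma, is replaced by a few words in an induction hypothesis.

\section{Preliminaries}\label{sec:pre}

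Graphs are finite, simple, and nonempty, and need not be connected.  We write $N(v)$ for the set of neighbors of $v$, and $N[v] = N(v)\cup\{v\}$.  For a vertex set $U$, put $N[U] = \bigcup_{u\in U} N[u]$ and $N(U) = N[U]\setminus U$, and let $G[U]$ be the subgraph induced by $U$.  A vertex $v$ is \emph{universal} if $N[v] = V(G)$.  A vertex \emph{splits} two other vertices if it is adjacent to exactly one of them, and $U$ is a \emph{module} if no vertex outside $U$ splits two vertices of $U$.  For an ordering $\sigma$ of $V(G)$, the position of $v$ is $\sigma(v)$, the restriction to $U$ is $\sigma|_{U}$, and $u <_{\sigma} v$ means $\sigma(u) < \sigma(v)$.

A \emph{representation} of $G$ assigns to each vertex $v$ an interval $I(v) = [\lp{v}, \rp{v}]$ so that two vertices are adjacent exactly when their intervals meet.  An ordering is an \emph{interval ordering} if the later neighbors of each vertex follow it immediately, with no gap~\cite{ramalingam-88}.  This property passes to restrictions.  Sorting a representation by left endpoints yields an interval ordering, and an interval ordering $\rho$ yields the representation $I(v) = [\rho(v), \max_{u\in N[v]}\rho(u)]$.

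We need a word for each end of a representation.  A vertex \emph{survives} in a representation if no interval lies entirely to the right of its own.  It \emph{survives} in an ordering if it is adjacent to all later vertices.  Both conversions above take survivors to survivors, and a universal vertex always survives.  A vertex $v$ \emph{leads} a representation if no right endpoint is smaller than $\rp{v}$.  In this case every interval that starts at or before $\rp{v}$ contains $\rp{v}$.  Hence $N[v]$ is a clique, and we may stretch $I(v)$ to the left so that the sorting puts $v$ first.  Moreover, $v$ survives in the mirror image of the representation.

\medskip

An \lbfs{} visits the vertices one at a time.  Of two unvisited vertices, it prefers the one adjacent to the earliest visited vertex that splits them, and it always visits a vertex to which no other is preferred.  Thus $\sigma$ is an \lbfs{} ordering if and only if the following holds whenever $x <_{\sigma} y$.
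\begin{itemize}
\item[(L)] If some vertex before $x$ splits $x$ and $y$, then the first such vertex is adjacent to $x$.
\end{itemize}
If no vertex before $x$ splits them, then $x$ and $y$ are \emph{tied} in $\sigma$.  The ordering $\sigma^{+} = \lbfs^{+}(G, \sigma)$ is the unique \lbfs{} ordering whose tied pairs all appear in the order opposite to their order in $\sigma$.  We often use this consequence of (L).
\begin{itemize}
\item[(L$'$)] If $u <_{\sigma} x <_{\sigma} y$ and $u\in N(y)\setminus N(x)$, then some vertex before $u$ is in $N(x)\setminus N(y)$.
\end{itemize}
For instance, the neighbors of the first vertex precede its nonneighbors.  An \emph{end vertex} of $G$ is the last vertex of some \lbfs{} ordering of $G$.

Let $N_{\sigma}(x)$ be the set of neighbors of $x$ that precede it in $\sigma$.  The \emph{snapshot} $S_{\sigma}(x)$ consists of $x$ and the later vertices tied with it; these were the candidates when $x$ was chosen.  We call $N_{\sigma}(x)$ the \emph{label} of this snapshot.  A vertex before $x$ is adjacent to the whole snapshot if it is in the label, and to none of it otherwise.  Each snapshot $S$ of $\sigma^{+}$ begins with the last vertex of $\sigma|_{S}$.

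\begin{proposition}[Folklore]\label{prop:basic}
  Let $\sigma$ be an \lbfs{} ordering of a graph $G$.
  \begin{enumerate}[(i)]
  \item A vertex after $x$ is in $S_{\sigma}(x)$ if and only if it is adjacent to all of $N_{\sigma}(x)$.  Every snapshot is consecutive in $\sigma$.
  \item If $U$ is a prefix of $\sigma$, a snapshot of $\sigma$, or a module, then $\sigma|_{U}$ is an \lbfs{} ordering of $G[U]$.  If $U$ is a snapshot, then the snapshots of $\sigma|_{U}$ are snapshots of $\sigma$.
  \item If $U$ is a module, then $\sigma^{+}|_{U} = \lbfs^{+}(G[U], \sigma|_{U})$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The first claim of (i) is immediate from (L).  Suppose that $x <_{\sigma} u <_{\sigma} y$ and that $x$ is tied with $y$ but not with $u$.  The first vertex that splits $x$ and $u$ is adjacent to $x$, hence to $y$.  It is also the first to split $u$ and $y$, contrary to (L).

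  For each kind of set $U$ in (ii), a vertex that precedes and splits two vertices of $U$ lies in $U$.  Restriction to $U$ therefore preserves (L), and neither creates nor destroys ties.  If $U$ is a snapshot and $y\in U$, then $S_{\sigma}(y)\subseteq U$ by (i).  This proves (ii), and the same observation applied to $\sigma^{+}$ proves (iii).
\end{proof}

\section{A warm-up: end vertices}\label{sec:end}

The next lemma contains the one operation on representations that drives the proof.  Part~(i) is Simon's end vertex theorem~\cite{simon-91}.  The idea of examining the components of $G - N[v]$ for the last vertex $v$ comes from Berry and Bordat~\cite{berry-98} (see also~\cite{berry-10}), and shrinking a module into a short stretch of the line is a standard device~\cite{hsu-99}.  Our point is that the two together leave the survivors undisturbed.

\begin{lemma}[The end vertex lemma]\label{lem:end}
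  Let $\sigma$ be an \lbfs{} ordering of an interval graph $G$, and let $v$ be its last vertex.
  \begin{enumerate}[(i)]
  \item Some representation of $G$ is led by $v$.
  \item Suppose that $G$ is not complete, and let $z$ be the first non-universal vertex in $\sigma$.  Then $z\notin N[v]$.  If $z$ survives in a representation $\mathcal{I}$, then $v$ leads a representation in which all survivors of $\mathcal{I}$ survive.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on $|V(G)|$; a complete graph is trivial.  The vertices before $z$ are universal, so the nonneighbors of $z$ come after $z$, and by (L$'$) none of them precedes a neighbor of $z$.  Hence $z\notin N[v]$.  Take a representation $\mathcal{I}$ in which $I(z)$ is to the right of $I(v)$.  For (i), reflect an arbitrary representation if necessary; for (ii), the given one qualifies.

  Let $C$ be the vertex set of the component of $G - N[v]$ that contains $z$, and let $M = V(G)\setminus N[C]$.  Then $v\in M$ and $N(C)\subseteq N(v)$.  Let $y$ be the first vertex of $\sigma|_{M}$; it comes after $z$ because $y\notin N[z]$.  Since $N_{\sigma}(y)\subseteq N(C)\subseteq N(v)$, the snapshot $S_{\sigma}(y)$ contains $v$, and so it is the whole suffix of $\sigma$ from $y$ on (Proposition~\ref{prop:basic}(i)).  A vertex of $C$ before $y$ is not adjacent to $y$, and thus has no neighbor in this suffix.  As $C$ is connected and $z$ precedes $y$, all of $N[C]$ precedes $y$.  Therefore $M = S_{\sigma}(y)$, and every vertex of $N(C)$, being adjacent to $v$, is adjacent to all of $M$.

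  The union of the intervals of $C$ is an interval to the right of $I(v)$.  Let $c$ be its left endpoint.  The open gap between $\rp{v}$ and $c$ is covered by every interval of $N(C)$ and met by no interval of $C$.  By Proposition~\ref{prop:basic}(ii) and induction, $v$ leads a representation of $G[M]$.  Discard the old intervals of $M$, and put a scaled copy of this representation in the gap.  The result represents $G$.  Every interval of $N[C]$ ends at $c$ or later, so $v$ leads it.

  In the setting of (ii), every survivor of $\mathcal{I}$ is in $N[z]\subseteq N[C]$, because two survivors cannot have disjoint intervals.  So it keeps its interval, which ends at $c$ or later, while all the new intervals lie to the left of $c$.  It still survives.
\end{proof}

Part (i), applied to the prefix of $\sigma$ that ends at $x$, gives the perfect elimination theorem for interval graphs.

\begin{corollary}[\cite{rose-76}]\label{cor:peo}
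  If $\sigma$ is an \lbfs{} ordering of an interval graph, then $N_{\sigma}(x)$ is a clique for every vertex $x$.
\end{corollary}

The \lbfs{} theorem of Corneil et al.\ follows in turn.  It allows us to use Lemma~\ref{lem:end} inside a snapshot of a different sweep.

\begin{corollary}[\cite{corneil-09}]\label{cor:restrict}
  Let $\sigma$ and $\pi$ be \lbfs{} orderings of an interval graph $G$, and let $S$ be a snapshot of $\pi$.  Then $\sigma|_{S}$ is an \lbfs{} ordering of $G[S]$.
\end{corollary}
\begin{proof}
  Otherwise there are $u <_{\sigma} x <_{\sigma} y$ in $S$ such that $u\in N(y)\setminus N(x)$ and no earlier vertex of $\sigma|_{S}$ splits $x$ and $y$.  By (L$'$), some $d <_{\sigma} u$ is in $N(x)\setminus N(y)$.  This vertex is outside $S$ and splits two vertices of $S$, so it comes after $S$ in $\pi$.  Hence it is not adjacent to some vertex $t$ in the label of $S$.  Now $d$ and $t$ are nonadjacent neighbors of $x$, and $d <_{\sigma} x$, so $x <_{\sigma} t$ by Corollary~\ref{cor:peo}.  But then $N_{\sigma}(t)$ contains the nonadjacent vertices $u$ and $x$, contrary to the same corollary.
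\end{proof}

\section{Interval graphs}\label{sec:main}

A vertex of a snapshot $S$ of $\pi$ is \emph{exposed} from $S$ if it has a neighbor that comes after all of $S$ in $\pi$.  A snapshot with no exposed vertex is a module.  Following Cao~\cite{cao-21}, who traces the notion to~\cite{corneil-09, li-14}, we call an \lbfs{} ordering \emph{well-anchored} if each of its snapshots $S$ that is not a clique begins with
\begin{enumerate}[({A}1)]
\item a vertex exposed from $S$, when there is one; and
\item an end vertex of $G[S]$, when there is none.
\end{enumerate}
Cao imposes these conditions on cliques too.  Exempting cliques only enlarges the class, so Lemma~\ref{lem:exchange} below contains \cite[Lemma~4.6]{cao-21}.

The third sweep is given in Figure~\ref{fig:up}.  Our proof that it is well-anchored follows Cao's outline, with a direct look at the intervals in place of the final case analysis.

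\begin{figure}[ht]
  \centering
  \begin{minipage}{.88\textwidth}
    \hrule\medskip
    Run \lbfs{} on $G$.  At each step, let $S$ be the current snapshot, let $p$ and $q$ be the first and the last vertex of $\sigma|_{S}$, and use the first rule that applies.
    \begin{enumerate}[1.]
    \item If $p$ has an unvisited neighbor before $p$ in $\sigma$, visit $p$.
    \item If some vertex of $S$ has a neighbor after $q$ in $\sigma$, visit any such vertex of $S$.
    \item Visit $q$.
    \end{enumerate}
    \hrule
  \end{minipage}
  \caption{The procedure $\lbfs^{\uparrow}(G, \sigma)$ \cite{li-14, cao-21}.}
  \label{fig:up}
\end{figure}

\begin{lemma}[\cite{li-14, cao-21}]\label{lem:up}
  Let $\tau$ be an \lbfs{} ordering of an interval graph $G$, and let $\sigma = \tau^{+}$.  Then $\pi = \lbfs^{\uparrow}(G, \sigma)$ is well-anchored.
\end{lemma}
\begin{proof}
  Consider a step whose snapshot $S$ is not a clique, and let $X$ be its label.  A vertex of $S$ is exposed exactly when it has an unvisited neighbor outside $S$.  Thus rule~1 picks an exposed vertex.  So does rule~2: a visited neighbor would be adjacent to all of $S$, and hence could not follow $q$ in $\sigma$, by Corollary~\ref{cor:peo}.\footnote{Only here do we use that $S$ is not a clique.  If rule~2 is confined to unvisited neighbors, the proof gives (A1) and (A2) for all snapshots.}  Rule~3 picks an end vertex of $G[S]$, by Corollary~\ref{cor:restrict}.  It remains to show that no vertex is exposed when rule~3 is used.

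  Suppose that an unvisited vertex $w\notin S$ has a neighbor in $S$, and choose $x\in X$ not adjacent to $w$.  We claim that $q$, $w$, and $x$ all lie in $S' = S_{\sigma}(p)$.  Since rule~1 fails, $N_{\sigma}(p)\subseteq X$, and so $S\subseteq S'$.  The vertex $w$ has a neighbor in $S'$ and is not in its label, so $p <_{\sigma} w$.  Since rule~2 fails, $w <_{\sigma} q$, and so $w\in S'$.  Finally, $x$ splits $p$ and $w$, so $p <_{\sigma} x$; and as $X$ is a clique containing $N_{\sigma}(p)$, we get $x\in S'$.

  Now work in $G[S']$.  As $p$ is the last vertex of $\tau|_{S'}$, it leads a representation of $G[S']$, by Corollary~\ref{cor:restrict} and Lemma~\ref{lem:end}(i).  The interval $I(x)$ contains $\rp{p}$ and misses $I(w)$, so $I(w)$ lies to the right of $I(x)$, and $w$ is not adjacent to $p$.  The \lbfs{} ordering $\sigma|_{S'}$ starts at $p$ and lists its neighbors before its nonneighbors; hence $x <_{\sigma} w <_{\sigma} q$.  By (L$'$), some $d\in S'$ before $x$ is adjacent to $w$ but not to $q$.  Then $d\ne p$, and $d$ is adjacent to $p$ because it precedes $x$.  Therefore
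  \[
    \lp{d} \le \rp{p} \le \rp{q}
    \qquad\text{and}\qquad
    \lp{q} \le \rp{x} < \lp{w} \le \rp{d}.
  \]
  So $I(d)$ meets $I(q)$, a contradiction.
\end{proof}

We come to the last sweep.  The clause about $a$ in the next statement is a weak form of the flipping lemma of~\cite{corneil-09}.  Carrying it through the induction spares us a separate proof.

\begin{lemma}[The exchange lemma]\label{lem:exchange}
  Let $\pi$ be a well-anchored ordering of an interval graph $G$, and let $a$ be its first vertex.  Then $\pi^{+}$ is an interval ordering of $G$ in which $a$ survives.
\end{lemma}
\begin{proof}
  We use induction on $|V(G)|$; a complete graph is trivial.  By (A2), $a$ is an end vertex of $G$.  By Lemma~\ref{lem:end}(i) and a reflection, $a$ survives in some interval ordering.  Among all such interval orderings, let $\rho$ have the longest common prefix $P$ with $\pi^{+}$, and suppose that $\rho\ne\pi^{+}$.  Let $v$ be the vertex that follows $P$ in $\pi^{+}$, let $S = S_{\pi^{+}}(v)$, and let $X$ be the label of $S$.  Then $v$ is the last vertex of $\pi|_{S}$, which is an \lbfs{} ordering of $G[S]$ by Corollary~\ref{cor:restrict}.

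  \emph{The exchange.}
  The set $S$ consists of the vertices outside $P$ that are adjacent to all of $X$.  In $\rho$, the neighbors outside $P$ of each vertex of $X$ come immediately after $P$, and hence so does $S$.  Write $\rho = \langle P, S, T\rangle$.  Let $R$ consist of the vertices of $S$ that have a neighbor in $T$, together with $a$ if $a\in S$.  All of $R$ survives in $\rho|_{S}$.  It suffices to find
  \begin{center}
    an interval ordering $\rho'$ of $G[S]$ that starts at $v$ and in which all of $R$ survives.
  \end{center}
  Indeed, consider $\langle P, \rho', T\rangle$.  A vertex of $P$ is adjacent to all or none of $S$, so its later neighbors occupy the same positions as in $\rho$.  So do those of a vertex of $T$.  A vertex of $S\setminus R$ has no neighbor in $T$, and a vertex of $R$ is adjacent to everything after it in $\rho'$ and to a prefix of $T$.  Thus $\langle P, \rho', T\rangle$ is an interval ordering, and $a$ survives in it.  This contradicts the choice of $\rho$.

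  If every vertex of $R$ is universal in $G[S]$, then Lemma~\ref{lem:end}(i) provides $\rho'$.  So let $e\in R$ be non-universal in $G[S]$, and let $z$ be the first vertex of $\pi|_{S}$ that is non-universal in $G[S]$.  By Lemma~\ref{lem:end}(ii), $z\notin N[v]$.  If $z\in R$, then the same lemma, applied to the representation given by $\rho|_{S}$, provides $\rho'$.

  \emph{Proof that $z\in R$.}
  Suppose not.  Then $N(z)\subseteq X\cup S$ and $a <_{\pi} z <_{\pi} e$.  In particular $e\ne a$, so $e$ has a neighbor $w\in T$.  Let $M = S_{\pi}(z)$; it does not contain $a$.  Each vertex of $N_{\pi}(z)$ is in $X$ or is universal in $G[S]$, so $e, v\in M$, and $M$ is not a clique.  Every neighbor of $z$ precedes $v$ in $\pi$: those in $S$ because $v$ is last in $\pi|_{S}$, and those in $X$ by Corollary~\ref{cor:peo}, since they are adjacent to both $z$ and $v$.  Hence $z$ is not exposed from $M$, and by (A1) no vertex is.

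  It follows that $M$ is a module.  It also follows that $\pi|_{M}$ is a well-anchored ordering of $G[M]$, because its snapshots are snapshots of $\pi$ and have the same exposed vertices.  By induction and Proposition~\ref{prop:basic}(iii), $z$ survives in $\pi^{+}|_{M}$.  If $w\in M$, then $w$ is adjacent to $z$ because it comes after $S$ in $\pi^{+}$.  If $w\notin M$, then $w$ is adjacent to $z$ because it is adjacent to $e$ and $M$ is a module.  In both cases $z\in R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $G$ is an interval graph, then $\pi^{+}$ is an interval ordering by Lemmas~\ref{lem:up} and~\ref{lem:exchange}.  Conversely, an interval ordering yields a representation.  The running time is established in the next section.
\end{proof}

\section{Implementation and concluding remarks}\label{sec:conclusion}

We use partition refinement~\cite{habib-00}, much as in~\cite{cao-21}.  The unvisited vertices are grouped by their sets of visited neighbors, and the classes are listed in order of preference, so that the first class is the snapshot.  On visiting $v$, we move the neighbors of $v$ in each class to a new class just in front of it, and drop any class that becomes empty.  With doubly linked lists this costs $O(|N[v]|)$.  The classes stay sorted by any fixed ordering of $V(G)$ if we scan the neighbors of $v$ in that ordering.  All adjacency lists can be sorted accordingly in linear time, by going through the ordering and appending each vertex to the lists of its neighbors.  This implements \lbfs{} and $\lbfs^{+}$.

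For $\lbfs^{\uparrow}(G, \sigma)$, let $f_{\sigma}(u) = \max_{x\in N[u]}\sigma(x)$.  Keep each class in two lists, one sorted by $\sigma$ and one by $f_{\sigma}$; a bucket sort supplies the latter ordering.  For each vertex, maintain the number of its unvisited neighbors that precede it in $\sigma$.  The first list gives $p$ and $q$, and the counter of $p$ decides rule~1.  Rule~2 applies exactly when the last vertex $u$ of the second list has $f_{\sigma}(u) > \sigma(q)$, and then we may visit $u$.  Each choice thus takes constant time.  Finally, $\rho$ is an interval ordering if and only if every vertex $u$ has exactly $f_{\rho}(u) - \rho(u)$ later neighbors, and this is checked in linear time.

\medskip

Lemma~\ref{lem:exchange} does not depend on how $\pi$ was obtained, so it also applies to the three-sweep algorithm of Cao, Li, and Wu~\cite{cao-26}.  Their middle sweep is an \lbfs{} guided by an arbitrary \lbfs{} ordering $\tau$.  At each step, the \emph{parent} of an unvisited vertex $y$ is the unvisited vertex of $N_{\tau}(y)$ that is first in $\tau$, if there is one.  The sweep visits a vertex of the snapshot $S$ that has its parent or a child outside $S$.  If there is none, it visits the last vertex of $\tau|_{S}$.

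\begin{corollary}[\cite{cao-26}]
  If this sweep produces $\pi$ on an interval graph, then $\pi^{+}$ is an interval ordering.
\end{corollary}
\begin{proof}
  We show that $\pi$ is well-anchored.  Call an edge between unvisited vertices \emph{crossing} if exactly one of its ends is in $S$; that end is exposed.  If there is no crossing edge, (A2) holds by Corollary~\ref{cor:restrict}.  Otherwise, take a crossing edge $xy$ with $x <_{\tau} y$ and $y$ as early as possible in $\tau$, and let $t$ be the parent of $y$.  Either $t = x$, or $tx$ is an edge by Corollary~\ref{cor:peo} and is not crossing by the choice of $y$.  So $ty$ is crossing, and the sweep picks an exposed vertex.
\end{proof}

Our argument begins with a representation, so it does not yield the forbidden subgraph that the algorithm of~\cite{cao-26} returns on a negative input.  It would be interesting to know whether such a certificate can be read off a failed exchange just as simply.

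\end{document}
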